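# The Minimum Spiral Partition Problem is NP-hard for Simple Polygons

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper concerns the *minimum spiral partition problem*, which goes back to work of Feng and Pavlidis from 1975. A spiral is a simple polygon whose reflex vertices are consecutive, and the task is to cut a given simple polygon into as few spirals as possible. Keil gave a polynomial-time algorithm in 1985 for the restricted version, in which all corners of the pieces are vertices of the input. The unrestricted version has remained open, and we prove that it is NP-hard. The same holds for every fixed $t\ge1$ if a piece may have $t$ chains of reflex vertices.

This separates spirals from convex pieces, star-shaped pieces and contiguously guarded boundary chains, all of which admit polynomial-time algorithms. The proof shows that a small partition must contain trees of cuts in static equilibrium, and uses Ceva's theorem to make one such tree add up numbers. We also show that the contiguous art gallery problem is solvable in polynomial time for polygons with holes, answering a question of Merrild, Rysgaard, Schou and Svenning.

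## 1 Introduction

A *decomposition problem* asks for the fewest pieces of a given kind that make up a polygon or its boundary. It is *unrestricted* if the corners of the pieces may lie anywhere. For simple polygons, unrestricted covering problems tend to be hard, the art gallery problem being the best known example [1]. Unrestricted partition problems have fared much better. Polynomial-time algorithms exist for convex pieces [7], for star-shaped pieces [2], and for the *contiguous art gallery problem*, in which the boundary is split into chains that are each visible from one point [14, 5].

Spirals are a classical shape for which the question was unresolved. A *reflex chain* of a polygon is a maximal sequence of consecutive reflex vertices. A *$t$-spiral* is a simple polygon with at most $t$ reflex chains, and a *spiral* is a $1$-spiral. Abrahamsen, Blikstad, Nusser and Zhang [2] list unrestricted spiral partition as a classical open problem. We show that it has no polynomial-time algorithm unless $\mathrm P=\mathrm{NP}$.

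**Theorem 1.** *For every fixed $t\ge1$, it is NP-hard to decide whether a given simple polygon with integer coordinates can be partitioned into at most a given number of $t$-spirals. In particular, the minimum spiral partition problem is NP-hard.*

The $0$-spirals are the convex polygons, so together with [7] this separates the tractable values of $t$ from the hard ones. Coordinates are written in binary, and we do not claim strong NP-hardness.

The hardness comes from a long sequence of points, each determined by its predecessor through a pivot. The greedy sequences of Merrild, Rysgaard, Schou and Svenning [14] are of the same kind, but for them reaching further is never worse. In Section 5 we show that this keeps their problem tractable when holes are allowed, a case they left open.

**Theorem 2.** *The contiguous art gallery problem for polygons with holes and rational coordinates is solvable in polynomial time.*

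### 1.1 Related work

Table 1 places both theorems among the known results.

| Pieces | Vertex restricted | Unrestricted | With holes |
|---|---|---|---|
| Convex | P [10] | P [7] | NP-hard [13] |
| Star-shaped | P [10] | P [2] | NP-hard [15] |
| Visible boundary chains | P [14] | P [14, 5] | P, *new* |
| Spiral | P [10] | NP-hard, *new* | NP-hard already without holes |

*Table 1. Minimum partition problems. The first two result columns concern simple polygons.*

*Spiral partitions* were proposed by Feng and Pavlidis [8] for pattern recognition. Keil [10] solved the vertex restricted problem by dynamic programming.

*Convex partitions* were computed optimally by Chazelle and Dobkin [7]. They express the number of pieces through trees of cuts that resolve several reflex vertices at once, called X-patterns. Our frames adapt this idea to pieces that can absorb reflex chains.

*The contiguous art gallery problem* was solved in three concurrent papers, merged in [5]. De Berg, Conradi, van der Hoog and Rotenberg [4] then gave an optimal $O(n\log n)$ algorithm for simple polygons. Theorem 2 uses the method of Robson, Spalding-Jamieson and Zheng [16], who compose piecewise Möbius functions. Our addition is a proof that the greedy function still has this form among holes.

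*Other partition problems.* Abrahamsen and Stade [3] proved that partitioning a simple polygon into pieces that fit in a unit square is NP-hard. Their pieces are limited in size, whereas ours are limited only in shape. Kleist and Scherzer [11] showed that minimum triangle partitions may need irrational corners. Encoding PARTITION by binary choices that each shift a line slightly is an idea used by Kostitsyna, Löffler, Polishchuk and Staals [12] for minimum-link paths.

### 1.2 Limitations of Existing Approaches

In the algorithms of [2] and [14], a point may depend on linearly many earlier points. These dependencies are manageable because one extreme choice dominates all others. A spiral, however, can wrap around an obstacle, and a cut between two spirals may have to pass through a narrow gap between two obstacles. Such a cut can fail on either side, so no choice dominates.

The usual hardness proofs do not apply either, since building a polygon on top of a planar formula creates holes. Any reduction must also account for curved cuts and for thin pieces that wind far through the polygon.

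### 1.3 Our Reduction

We reduce from PARTITION [9]: given positive integers $a_1,\dots,a_m$, are there signs with $\sum_j\pm a_j=0$? We may assume $m\ge4$.

Our polygon is a row of triangular *rooms* joined at their corners by narrow *doors*, with one *chamber* for each number. A counting argument shows that a partition into $2m$ spirals contains $m+1$ disjoint trees in equilibrium. One tree stays in each chamber, and the remaining one visits all chambers. In chamber $j$ it must end at one of two vertices, which tilts its line through the door by an amount proportional to $\pm a_j$. In each room three lines meet in a point, and by Ceva's theorem their tilts sum to zero.

### 1.4 Organization

Section 2 constructs the polygon. Section 3 relates partitions to trees in equilibrium. Section 4 analyzes these trees in our polygon and proves Theorem 1. Section 5 proves Theorem 2, and Section 6 lists open problems.

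## 2 The Polygon

Polygons are closed sets, and a boundary point with angle $\pi$ is not a vertex. A *partition* of $P$ is a finite set of simple polygons, the *pieces*, with disjoint interiors and union $P$. We regard a reflex chain as a subset of the boundary, consisting of its vertices and the edges between them.

**Definition 3 (Anchors and spikes).** A reflex vertex $v$ of $P$ is *capped* if there is a nonempty open set of linear functions $h$ with the following properties:

1. Both neighbours of $v$ have smaller $h$-value than $v$.
2. The component of $\{p\in P: h(p)>h(v)\}$ that has $v$ on its boundary, called the *cap*, contains no point of a reflex chain.

We will designate some one-vertex reflex chains as *spikes*. Every other reflex chain will contain a capped vertex and is called an *anchor*. The *cone* of a spike $p$ with neighbours $p_1,p_2$ is the convex cone spanned by $p-p_1$ and $p-p_2$.

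A segment leaving a spike splits its angle into two angles smaller than $\pi$ exactly when its direction is interior to the cone.

Let $A=\sum_j a_j$, let $K$ be a sufficiently large integer constant, and put
$$\eta=\frac1{KA^3},\qquad \delta=\eta^2,\qquad \lambda_j=4\eta a_j .$$
Constants in $O$-notation depend neither on $K$ nor on the instance.

**Triangles.** For $2\le j\le m-1$, let $R_j$ be the triangle with corners $(2j-2,0)$, $(2j,0)$ and apex $(2j-1,(-1)^j)$. Let $C_j$ be the point reflection of $R_j$ in its apex. Let $C_1$ be the reflection of $R_2$ in $(2,0)$, and $C_m$ the reflection of $R_{m-1}$ in $(2m-2,0)$. Two of these triangles meet at most in a shared corner, and then each is the reflection of the other in that corner.

The *standard coordinates* of a triangle at a corner are the positively oriented affine coordinates in which this corner is $(0,12)$ and the other corners are $(\pm12,0)$.

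**Doors and rooms.** At each shared corner we place a *door*, the segment from $(-\delta,12)$ to $(\delta,12)$ in standard coordinates. Both triangles define the same segment. Its endpoints are called *posts*. Let $D_j$ be the door of $C_j$, and let $E_j$ be the door at $(2j,0)$ for $1\le j\le m-1$. Thus $D_1=E_1$ and $D_m=E_{m-1}$. *Room $j$* is the convex hull of $E_{j-1}$, $D_j$ and $E_j$.

**Chambers.** *Chamber $j$* is described in the standard coordinates of $C_j$ at $D_j$. It is symmetric about the vertical axis, and the vertices of its left half are, in order,
$$(-\delta,12),\qquad v=(-3,4),\qquad c=(-2,8),\qquad d=(-4,4),$$
$$s=\lambda_j(-3,0),\qquad b=\lambda_j(-3,-4),\qquad u=\lambda_j(-1,-3),\qquad o=\lambda_j(0,-5).$$
Primes denote mirror images. The vertices $s,u,u',s'$ are the spikes. The *mouth* of the chamber is the horizontal segment at height $\lambda_j$ joining the edges $ds$ and $d's'$.

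Let $P$ be the union of all rooms and chambers.

**Lemma 4 (Shape of $P$).** *$P$ is a simple polygon. Its reflex chains are the $4m$ spikes and $m$ anchors, one between any two chambers that are consecutive along $\partial P$. In each chamber the following statements and their mirror images hold:*

1. *The directions from $s$ to $u'$ and to every point of the door are interior to the cone of $s$.*
2. *The direction from $u$ to $s'$ is interior to the cone of $u$. The directions from $u$ to $s$ and to $u'$ are outside it.*

*Proof.* Room $j$ lies within $O(\delta)$ of $R_j$. Chamber $j$ is simple and lies in $C_j$, except close to its door and close to the midpoint of the opposite side. Hence these polygons meet only in doors. They are glued in the pattern of a tree, so $P$ is simple.

Traverse $\partial P$ counterclockwise. The boundary reaches a left post in a direction close to $(1,-1)$. It leaves in a direction close to $(-1,-1)$ when entering a room, and close to $(-3,-8)$ when entering a chamber. Both are right turns, so by symmetry all posts are reflex. From $v$ onwards, the edge directions are equal or close to
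$$(1,4),\ (-1,-2),\ (1,-1),\ (0,-1),\ (2,1),\ (1,-2),\ (1,2).$$
Hence $v,s,u$ are reflex and $c,d,b,o$ are convex.

Each reflex chain other than a spike therefore runs from $v'$ in one chamber, through posts, to $v$ in the next. The vertex $v$ is capped by all $h$ close to minus the first coordinate. The cap is a triangle with apex $d$, bounded by parts of the edges $cd$ and $ds$.

The cone of $s$ is spanned by $(0,1)$ and a direction close to $(1,-1)$. It contains $(4,-3)$ in its interior, and also every direction to the door because $\delta<3\lambda_j$. The cone of $u$ is spanned by $(2,1)$ and $(-1,2)$. It contains $(4,3)$ in its interior, and contains neither $(-2,3)$ nor $(1,0)$. ∎

**Padding.** For $t>1$ we add further anchors. At a convex vertex outside all caps, choose affine coordinates at a small scale in which the polygon is locally the positive quadrant. Cut out the triangle with corners $(3,0),(4,0),(1,1)$. This *notch* adds two convex vertices and the reflex vertex $(1,1)$, which is capped by all $h$ close to $-X-Y$. The operation can be repeated at the new vertex $(4,0)$ on a smaller scale.

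Let $P_t$ be obtained from $P$ by adding $t-1$ tiny notches near $c$ and $t-1$ tiny notches near $o$ in every chamber. This changes no cone, door, mouth or earlier cap, and the notches avoid the segments $su'$ and $us'$. The polygon $P_t$ has $5m+2m(t-1)$ reflex chains.

## 3 Spiral partitions, a combinatorial viewpoint

In this section, $P$ is any simple polygon whose reflex chains are spikes and anchors.

**Definition 5 (Frame).** Consider a tree with at least one edge, drawn in $P$ with straight edges of positive weights $w_{pq}$, that meets $\partial P$ only in nodes located at spikes. The *load* at a node $p$ is
$$f_p=\sum_{q\text{ adjacent to }p} w_{pq}\,\frac{q-p}{|q-p|}.$$
The tree is a *frame* if the load at each spike lies in its cone and all other loads are zero. A spike with nonzero load is *loaded*.

**Proposition 6 (Few pieces force many frames).** *If $P$ has $\rho$ reflex chains and is partitioned into $k$ $t$-spirals, then $P$ contains at least $\rho+1-(t+1)k$ pairwise disjoint frames.*

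Fix such a partition. View it as a plane graph whose nodes are the vertices of $P$ and of the pieces. Edges not on $\partial P$ are *cuts*. A *loose end* is an incidence between a cut and a point of $\partial P$ that lies on no reflex chain of $P$.

Let $\Gamma$ be the union of the cuts and the reflex chains of $P$, with the points at loose ends removed. For a connected component $D$ of $\Gamma$, let $\rho(D)$ be the number of reflex chains of $P$ in $D$, and $e(D)$ the number of loose ends of its cuts. Form a connected multigraph from $D$ by contracting each reflex chain to a node and giving each loose end a node of its own. Let $z(D)$ be its number of independent cycles.

**Lemma 7 (Counting pieces).** $k\ge 1+\sum_D\big(\rho(D)+e(D)+z(D)-1\big)$.

*Proof.* The bounded faces of the plane graph are the interiors of the pieces. The cycle $\partial P$ has equally many nodes and edges. By Euler's formula, $k$ is thus at least one plus the number of cuts minus the number of nodes interior to $P$.

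If $D$ has $i$ interior nodes, its multigraph has $i+\rho(D)+e(D)$ nodes. It therefore has $i+\rho(D)+e(D)-1+z(D)$ edges, and these are the cuts of $D$. Summing over $D$ gives the claim. ∎

**Lemma 8 (Reflex chains of pieces).** *Every reflex chain of a piece lies in a single component of $\Gamma$.*

*Proof.* Let $p$ be a point on a reflex chain of a piece $Q$, so that the angle of $Q$ at $p$ is at least $\pi$. If $p$ is interior to $P$, it lies on a cut. If $p$ is a vertex of $P$, it is a reflex vertex.

Otherwise $p$ is in the relative interior of an edge of $P$, and the chain of $Q$ runs along this edge. The chain cannot turn or end inside the edge, since $Q$ cannot have a reflex vertex there. So it contains both endpoints of the edge. These are then reflex vertices of $P$, and the edge belongs to a reflex chain of $P$.

Thus the chain of $Q$ is a connected subset of $\Gamma$. ∎

Let $r(D)$ be the number of reflex chains of pieces that lie in $D$. Call $D$ *clean* if $e(D)=z(D)=r(D)=0$. In particular, no piece has an angle greater than $\pi$ at a point of a clean component.

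**Lemma 9 (Clean components avoid anchors).** *A clean component contains no anchor.*

*Proof.* Suppose it contains a capped vertex $v$. Choose $h$ as in Definition 3 and not constant on any cut. Some cut leaves $v$ in a direction of increasing $h$, since otherwise a piece would be reflex at $v$. For the same reason, such a cut leaves every interior node of the component.

Following these cuts, we stay in the cap of $v$ and eventually reach $\partial P$. The cap contains no point of a reflex chain, so we have reached a loose end. This is a contradiction. ∎

**Lemma 10 (Clean components contain frames).** *Every clean component contains a frame.*

*Proof.* By Lemma 9 and $e(D)=z(D)=0$, the component is a tree that meets $\partial P$ only in spikes. At each of its spikes, attach two short *stubs* along the incident edges of $P$.

Call a subtree with at least one edge *taut* if, at every node other than the free tip of a stub, consecutive edges form angles of at most $\pi$. The whole tree is taut, because the exterior angle at a spike is less than $\pi$.

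Take a minimal taut subtree. Suppose a node of degree at least three had an angle of exactly $\pi$. We could then keep the two edges bounding that angle and discard the other branches, contradicting minimality. So every node other than a tip either is straight of degree two or has all angles less than $\pi$. In both cases, some combination of its edge directions with positive weights vanishes. Since the graph is a tree, these local weights can be scaled to agree on every edge.

Now delete the stubs. At least one edge remains, as stubs alone do not form a taut tree. The load at a spike is minus a nonnegative combination of its two stub directions, so it lies in the cone. All other loads are zero. ∎

*Proof of Proposition 6.* Each piece has at most $t$ reflex chains, so $tk\ge\sum_D r(D)$ by Lemma 8. Adding Lemma 7 gives
$$(t+1)k\ \ge\ 1+\rho+\sum_D\big(e(D)+z(D)+r(D)-1\big).$$
A clean component contributes $-1$ to the sum, and every other component contributes at least $0$. So there are at least $\rho+1-(t+1)k$ clean components. They are disjoint, and each contains a frame by Lemma 10. ∎

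## 4 Spiral partitions, a geometric viewpoint

We return to the polygon $P_t$. By Proposition 6, a partition into at most $2m$ $t$-spirals yields at least
$$5m+2m(t-1)+1-2m(t+1)=m+1 \tag{1}$$
pairwise disjoint frames.

**Strategy.** Call a frame *local* if all its loaded spikes lie in one chamber, and *global* otherwise. We show that each chamber has at most one local frame and that a global frame is loaded in every chamber. The count (1) then forces a global frame that selects a sign for each $a_j$.

### 4.1 Supporting lemmas

For a spike $p$ of a frame, consider the affine function $y\mapsto\det(f_p,\,y-p)$. The *resultant* of a set of spikes is the sum of their functions. If a resultant is nonconstant, its zero set is called its *line*.

The resultant of all spikes of a frame is zero. Indeed, we may sum over all nodes, and the contributions of an edge at its two endpoints cancel.

**Lemma 11 (Resultants cross doors).** *Let $\sigma$ be a door or a mouth, and let $\varphi$ be the resultant of the spikes of a frame on one side of $\sigma$. If there are loaded spikes on both sides of $\sigma$, then $\varphi$ is nonconstant and its line meets $\sigma$. Otherwise $\varphi=0$.*

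*Proof.* The second statement holds because the total resultant is zero. For the first, subdivide the edges that cross $\sigma$ and sum over all nodes strictly on the chosen side. Edges between two such nodes cancel. What remains is
$$\varphi(y)=\sum_i w_i\det(d_i,\,y-p_i),$$
summed over the edges that arrive at $\sigma$ from this side. Here $w_i>0$ is the weight, $d_i$ the direction, and $p_i\in\sigma$ the point of arrival.

The sum is nonempty since the frame is connected. All $d_i$ point across $\sigma$ the same way. Along $\sigma$, the terms are therefore all strictly increasing or all strictly decreasing, and each vanishes at a point of $\sigma$. Hence their sum is nonconstant and vanishes at a point of $\sigma$. ∎

**Definition 12 (Tilt).** Suppose a line has direction $(x,-1)$ with $|x|<1$ in the standard coordinates at a door. Its *tilt* at that door is $\operatorname{artanh}x=\frac12\ln\frac{1+x}{1-x}$.

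The two triangles at a door assign the same tilt, because their coordinates differ by a point reflection. The lines from the centre of $D_j$ to the spikes $s$ and $s'$ of chamber $j$ have tilts
$$\mp\operatorname{artanh}(\eta a_j)=\mp\eta a_j+O(\eta^3a_j^3). \tag{2}$$

**Lemma 13 (Tilts in a room sum to zero).** *There is a constant $\tau>0$ such that the following holds for large $K$. Let $\ell_1,\ell_2$ be lines that meet two different doors of a room, with tilts $\theta_1,\theta_2\in[-\tau,\tau]$. Then neither line meets the third door, and they cross at a point $q$ near the centroid of the room. Every line through $q$ that meets the third door has tilt $-\theta_1-\theta_2+O(\delta)$ there. The error term vanishes if all three lines pass through the centres of their doors.*

*Proof.* A line through the centre of a door with tilt zero is a median of the triangle. The first assertions follow by continuity.

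A line through a corner with tilt $\theta$ divides the opposite side, taken counterclockwise, in the ratio $(1+x):(1-x)=e^{2\theta}$. By Ceva's theorem, three such lines near the medians are concurrent exactly when their ratios multiply to $1$, that is, when their tilts sum to zero.

In general, translate $\ell_1$ and $\ell_2$ by $O(\delta)$ so that they pass through the centres of their doors. This preserves their tilts and moves $q$ by $O(\delta)$. The third door has length $O(\delta)$ and its distance from $q$ is bounded below, so the third tilt changes by $O(\delta)$. ∎

### 4.2 Local frames

**Lemma 14 (A local frame leaves at most one spike).** *Suppose a chamber has a local frame $F$. Then no frame disjoint from $F$ is local to this chamber. A global frame disjoint from $F$ contains at most one spike of the chamber, and that spike is $s$ or $s'$.*

*Proof.* The load at an extreme point of the convex hull of a frame is nonzero. So a frame has at least two loaded spikes. If it has exactly two, it is the segment between them, and each load points towards the other spike. By Lemma 4, this is impossible for the pairs $\{s,u\}$, $\{u,u'\}$ and $\{u',s'\}$.

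Every local frame therefore contains one of the pairs $\{s,u'\}$, $\{u,s'\}$ or $\{s,s'\}$. Any two of these pairs share a spike or alternate along $\partial P_t$. Paths in $P_t$ joining alternating pairs intersect, which proves the first claim.

A global frame contains a spike of another chamber. If it avoids $F$, it can contain neither a member of the pair in $F$ nor a spike between them. This leaves only $s'$, only $s$, or nothing, respectively. ∎

### 4.3 Global frames

**Lemma 15 (Global frames add tilts).** *There are signs $\varepsilon_1,\dots,\varepsilon_{m-1}$, depending only on $m$, with the following property. Every global frame has a loaded spike in every chamber. If $\theta_j$ is the tilt at $D_j$ of the line of its resultant in chamber $j$, then*
$$\theta_m=\sum_{j<m}\varepsilon_j\theta_j+O(m\delta).$$

*Proof.* Let $\varphi_j$ be the resultant of the spikes in chamber $j$. By Lemma 11, $\varphi_j\neq0$ exactly when the chamber has a loaded spike. In that case its line meets both $D_j$ and the mouth, so $\theta_j=O(\eta a_j)$.

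For $j<m$, let $\Phi_j=\varphi_1+\dots+\varphi_j$. This is the resultant on one side of $E_j$, so either it is zero or its line meets $E_j$. We prove by induction that one of the following holds:

- $\varphi_1,\dots,\varphi_j$ are all zero.
- $\varphi_1,\dots,\varphi_j$ and $\Phi_j$ are all nonzero. The tilt $\psi_j$ of the line of $\Phi_j$ at $E_j$ satisfies $\psi_1=\theta_1$ and, for $j\ge2$,
$$\psi_j=-\psi_{j-1}-\theta_j+O(\delta). \tag{3}$$

This is clear for $j=1$. Consider $\Phi_j=\Phi_{j-1}+\varphi_j$. By induction, the tilts of the nonzero summands are $O(\eta A+m\delta)$. For large $K$ they are thus at most $\tau$ in absolute value, and Lemma 13 applies to room $j$.

*Case 1. Both summands are zero.* The first alternative holds.

*Case 2. Exactly one summand is nonzero.* Then $\Phi_j$ equals this summand. Its line is close to a median from another corner and misses $E_j$, a contradiction.

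*Case 3. Both summands are nonzero.* Their lines cross at a point $q$, so $\Phi_j$ is nonzero and vanishes at $q$. Its line meets $E_j$, and Lemma 13 gives (3).

A global frame is loaded in some chamber $j<m$, so the second alternative holds for $j=m-1$. As the total resultant is zero, $\varphi_m=-\Phi_{m-1}\ne0$ and $\theta_m=\psi_{m-1}$. Unrolling (3) defines the signs $\varepsilon_j$ and gives the formula. ∎

**Proposition 16 (Spirals give signs).** *If $P_t$ has a partition into at most $2m$ $t$-spirals, then $\sum_j\pm a_j=0$ for some choice of signs.*

*Proof.* By (1) there are $m+1\ge5$ pairwise disjoint frames. At most $m$ of them are local by Lemma 14, so at least one is global.

Suppose two or more are global. Each contains a spike of every chamber, so by Lemma 14 none of the frames is local. A chamber has four spikes, so there are then at most four frames, a contradiction.

Hence exactly one frame is global and every chamber has a local frame. By Lemmas 14 and 15, the global frame has exactly one loaded spike in each chamber, namely $s$ or $s'$. The line of $\varphi_j$ passes through this spike and through $D_j$. By (2),
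$$\theta_j=\pm\eta a_j+O(\eta^3a_j^3+\delta).$$
Insert this into Lemma 15 and divide by $\eta$. For some choice of signs we obtain
$$\Big|\sum_j\pm a_j\Big|=O(\eta^2A^3+m\eta)=O(1/K).$$
The left side is an integer, so it is zero for large $K$. ∎

### 4.4 Building the partition

**Proposition 17 (Signs give spirals).** *If $\sum_j\pm a_j=0$ for some choice of signs, then $P_t$ has a partition into $2m$ $t$-spirals.*

*Proof.* By (2), we can choose $s_j\in\{s,s'\}$ in each chamber so that the lines $L_j$ from $s_j$ through the centre of $D_j$ have tilts satisfying
$$\theta_m=\sum_{j<m}\varepsilon_j\theta_j+O(\eta^3A^3).$$
Put $M_1=L_1$. For $j=2,\dots,m-1$, let $q_j$ be the intersection of $M_{j-1}$ and $L_j$, and let $M_j$ be the line through $q_j$ and the centre of $E_j$. All tilts are $O(\eta A)$, so Lemma 13 applies with no error term. Thus $q_j$ is near the centroid of room $j$, and $M_{m-1}$ has tilt $\theta_m+O(\eta^3A^3)$.

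Let $T$ be the tree consisting of the path $s_1,q_2,\dots,q_{m-1},s_m$ and the segments $q_js_j$ for $2\le j\le m-1$. Every edge except $q_{m-1}s_m$ passes through the centre of a door. That edge passes the centre of $D_m$ at distance $O(\eta^3A^3)=O(\delta/K)$, so it goes through the interior of $D_m$. Hence $T$ lies in the interior of $P_t$, apart from its leaves.

The edges at $q_j$ are close to the three medians, so they form angles less than $\pi$. By Lemma 4, both angles at $s_j$ are also less than $\pi$. The tree $T$ cuts $P_t$ into $m$ simple polygons, each containing one of the $m$ anchors of $P$.

In chamber $j$, add the cut $us'$ if $s_j=s$, and the cut $su'$ if $s_j=s'$. It is a diagonal disjoint from $T$. By Lemma 4, all angles at its endpoints are less than $\pi$. It cuts off a small piece whose reflex chains are the one remaining spike and the $t-1$ notches near $o$.

Each of the $m$ large pieces now has as its reflex chains one anchor of $P$ and the $t-1$ notches near one vertex $c$. So all $2m$ pieces have exactly $t$ reflex chains. ∎

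### 4.5 Proof of main theorem

*Proof of Theorem 1.* For fixed $t$, the polygon $P_t$ has $O(m)$ vertices. Its coordinates are rationals with $O(\log A)$ bits, and they can be computed and scaled to integers in polynomial time. By Propositions 16 and 17, $P_t$ has a partition into at most $2m$ $t$-spirals if and only if the PARTITION instance has a solution. ∎

**Remark 18.** For fixed $t$, the pieces in Proposition 17 have a bounded number of vertices and exactly $t$ reflex chains. Theorem 1 therefore remains true if convex pieces are forbidden, or if pieces may have at most a sufficiently large constant number of vertices.

## 5 Polygons with holes

We now turn to the contiguous art gallery problem. Let $P$ be a polygon with holes and $n$ rational vertices. Each guard is assigned one chain, and a chain lies on one boundary cycle, so the cycles can be treated separately. This includes the version in [14], where only the outer boundary is guarded.

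Fix a cycle with $r$ edges. Parametrize it by an $r$-periodic map $\gamma$ that sends the integers to the vertices and is affine in between. A pair $x\le y$ is *visible* if some point of $P$ sees all of $\gamma([x,y])$.

**Lemma 19 (Visibility is bilinear).** *Let $i<j$ be integers. We can compute in polynomial time a family of polynomials, each of degree at most one in $x$ and in $y$, whose signs determine whether $(x,y)\in[i,i+1]\times[j,j+1]$ is visible. A given pair can be tested with polynomially many arithmetic operations.*

*Proof.* Triangulate the exterior of $P$, including the holes, within a slightly larger box. Take the open triangles and a thin open convex quadrilateral around each diagonal. These $O(n)$ open convex polygons cover the exterior within the box and are disjoint from $P$. Let $V$ consist of their corners and the vertices of $P$.

The chain $\gamma([x,y])$ is a union of segments $ab$ with $a\in V\cup\{\gamma(x),\gamma(y)\}$ and $b\in V$. A point $g$ sees $ab$ exactly when the convex hull of $g,a,b$ misses all the open polygons. It misses one of them exactly when a line through an edge of one of the two sets weakly separates them.

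In homogeneous coordinates, whether $g$ sees the chain is thus determined by the signs of $\det(p,q,q')$ and $\langle p\times q,\,g\rangle$, for $p\in V\cup\{\gamma(x),\gamma(y)\}$ and $q,q'\in V$. To test a given pair, it suffices to try one point $g$ in each vertex, edge and cell of the arrangement of the lines $p\times q$.

The first kind of determinant already has the required form. For the second kind, add $(0,0,1)$ to the vectors $p\times q$, to express that $g$ is a finite point. The sign patterns that a spanning family of vectors in $\mathbb R^3$ attains as $g$ varies are determined by the signs of its $3\times3$ determinants [6, Chapter 3].

Such a determinant has the required form if at most one row depends on $x$ and at most one on $y$. Otherwise, two rows involve the same moving point $p$, and
$$\det(p\times q,\ p\times q',\ w)=\det(p,q,q')\,\langle p,w\rangle .$$
The first factor has the required form. So does the second, which is zero if the row $w$ also involves $p$. ∎

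If $(0,r)$ is visible, one guard suffices, so assume it is not. The set of visible pairs is closed, and we may define the greedy function
$$G(x)=\max\{y:(x,y)\text{ is visible}\}.$$
It is nondecreasing and satisfies $G(x+r)=G(x)+r$. We also have $\lfloor x\rfloor+2\le G(x)<x+r$, since a guard at a vertex sees both incident edges. By monotonicity, $k$ guards suffice exactly when $G^k(x)\ge x+r$ for some $x\in[0,r)$.

A *Möbius function* below has rational coefficients and may be constant.

**Lemma 20 (The greedy function is piecewise Möbius).** *In polynomial time we can split $[0,r)$ into points and open intervals, and find on each a Möbius function equal to $G$. The breakpoints are algebraic of degree at most two.*

*Proof.* Let $x\in[i,i+1)$. Write the polynomials of Lemma 19, for all $i<j\le i+r$, as $\alpha(x)y+\beta(x)$. Either $G(x)$ is an integer, or it equals $-\beta(x)/\alpha(x)$ for one of these polynomials with $\alpha(x)\ne0$. Otherwise no sign would change near $y=G(x)$, and $y$ could be increased. This gives polynomially many candidate functions.

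Split $[i,i+1)$ at the roots of the nonzero $\alpha$ and $\beta$, and wherever two distinct candidates agree. These points solve equations of degree at most two. On each resulting interval, the order of the candidates and all signs along their graphs are constant. So the largest visible candidate is the same throughout, and we find it by testing one point. Breakpoints are tested individually. ∎

*Proof of Theorem 2.* Following [16], we compute $G^k$ for $k=1,\dots,r$. To pass from $G^k$ to $G^{k+1}$, split the nonconstant pieces of $G^k$ at the preimages of the breakpoints of $G$, and compose on each piece. Since $G^k$ is monotone and commutes with translation by $r$, each breakpoint of $G$ causes at most one split per period. The number of pieces therefore grows additively and stays polynomial.

On each piece, $G^k$ is given by a product of $k$ rational $2\times2$ matrices, so its coefficients have polynomial bit length. Each breakpoint is the preimage of a breakpoint of $G$ under such a map. It thus has degree at most two and polynomial bit length, and comparisons take polynomial time.

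On each piece, $G^k(x)\ge x+r$ is a quadratic inequality. The least $k$ for which it has a solution $x$ is the optimum. The points $x,G(x),\dots,G^{k-1}(x)$ split the cycle into $k$ visible chains, and the test in Lemma 19 provides their guards. ∎

## 6 Open problems

Our reduction uses doors that are exponentially narrow in the input size. We do not know whether spiral partition remains NP-hard when the coordinates are polynomially bounded integers, or whether the problem belongs to NP.

The reduction creates a gap of a single piece, so a polynomial-time approximation scheme is not ruled out.

For contiguous guarding with holes, we have not optimized the exponent. It would be interesting to know how close one can come to the $O(n\log n)$ bound for simple polygons [4].
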